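\documentclass[12pt,leqno,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[width=6.4in,height=8.5in]{geometry}

\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{problem}{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title[A short proof of the extension theorem]{A short proof of the extension theorem for quasiplurisubharmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Coman, Guedj and Zeriahi proved that $\omega$-plurisubharmonic functions extend from any analytic subvariety of a compact K\"ahler manifold $(V,\omega)$, with an arbitrarily small increase of the maximum, provided that $V$ has a suitable cover by Zariski-open Stein sets. Their hypothesis holds for all K\"ahler classes in the real N\'eron--Severi space.

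We give a short proof by Perron's method, which uses only compactness, maxima, and convolution in a coordinate ball. It needs no Stein cover and makes no distinction between smooth and singular subvarieties.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Throughout this note $V$ is a connected compact complex manifold and, except in Section \ref{SS:herm}, $\omega$ is a K\"ahler form on $V$. A function $v:U\to[-\infty,+\infty)$ on an open set $U\subset V$ is \emph{$\omega$-plurisubharmonic} ($\omega$-psh) if $v+\rho$ is plurisubharmonic (psh) for every smooth local solution $\rho$ of $dd^c\rho=\omega$. We count the constant $-\infty$ as psh, but exclude it from the set $PSH(V,\omega)$ of global $\omega$-psh functions.

\smallskip

Consider a closed analytic subvariety $X\subset V$, possibly singular or reducible. As in \cite{CGZ22}, a function $\varphi\not\equiv-\infty$ on $X$ belongs to $PSH(X,\omega|_X)$ if each point of $X$ has a neighborhood $U\subset V$ carrying an $\omega$-psh function which agrees with $\varphi$ on $X\cap U$. Such a function is upper semicontinuous, and it may equal $-\infty$ on entire components of $X$. Coman, Guedj and Zeriahi asked whether the local extensions can be replaced by a global one (see \cite{CGZ13} and \cite[Question 37]{DGZ16}).

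\begin{problem}
Is every $\varphi\in PSH(X,\omega|_X)$ the restriction of some $\psi\in PSH(V,\omega)$?
\end{problem}

They gave a positive answer for Hodge forms in \cite[Theorem B]{CGZ13}. In \cite[Theorem 1.4]{CGZ22} they did so, with control of $\max_V\psi$, under their condition (ZOS): $V$ is covered by finitely many Zariski-open Stein sets, on each of which $\omega$ has an exhaustive potential. They deduced the case when the class of $\omega$ lies in the real N\'eron--Severi space $NS_\R(V)$ \cite[Theorem 1.1]{CGZ22}.

\smallskip

For arbitrary K\"ahler classes and smooth $X$, strictly $\omega|_X$-psh functions were extended by Collins and Tosatti \cite{CT14} when they have analytic singularities, and by Ning, Wang and Zhou \cite{NWZ24} when a neighborhood of $X$ retracts holomorphically onto $X$. Recently Ning, Pang, Sun, Wang and Zhou \cite{NPSWZa} solved the Problem for all submanifolds, even for Hermitian $\omega$. A later version \cite{NPSWZb} of their preprint treats reduced analytic subspaces of compact K\"ahler manifolds. Thus the removal of (ZOS) is not claimed as new here.

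\medskip

Our purpose is to give a short and elementary proof of the following statement.

\begin{Theorem}\label{T:main}
Suppose that $X$ is an analytic subvariety of a compact K\"ahler manifold $(V,\omega)$, that $\varphi\in PSH(X,\omega|_X)$, and that $g:V\to\R$ is a continuous $\omega$-psh function with $\varphi<g$ on $X$. Then there is $\psi\in PSH(V,\omega)$ such that
\[\psi=\varphi\ \text{ on } X,\qquad \psi<g\ \text{ on } V.\]
In particular, for every $a>0$ the function $\varphi$ has an extension with $\max_V\psi<\max_X\varphi+a$.
\end{Theorem}

The last assertion is the case of the constant function $g=\max_X\varphi+a$. It contains both Theorem 1.1 and Theorem 1.4 of \cite{CGZ22}. Applying it to $(1-\varepsilon)\omega$ shows also that strictly $\omega|_X$-psh functions have strictly $\omega$-psh extensions.

By \cite{De92} or \cite[Theorem 1]{BK07}, each element of $PSH(V,\omega)$ is a decreasing limit of smooth ones. Applying this to $\psi$ gives \cite[Corollary 1.5]{CGZ22}, again without (ZOS):

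\begin{Corollary}\label{C:reg}
Every $\varphi\in PSH(X,\omega|_X)$ is the pointwise limit on $X$ of a decreasing sequence of smooth $\omega$-psh functions on $V$.
\end{Corollary}

Let us compare the proofs. The one in \cite{CGZ22} rests on the extension theorem with growth control for Stein manifolds \cite[Theorem A]{CGZ13}, and through it on Col\c{t}oiu's work on Runge domains \cite{Col91}. It also uses global regularization on $V$, and has to control a loss of positivity at every step. The one in \cite{NPSWZa} uses global regularization on $X$, a Hessian estimate for the squared distance to $X$, and a global quasi-psh function with logarithmic poles along $X$. The first two of these tools are used there for smooth $X$. The proof of Theorem \ref{T:main} given below needs none of these ingredients, and all it uses about $X$ is that $X$ is closed and locally a zero set. We have seen only statements from \cite{NPSWZb}, not its proofs, so this comparison does not cover that version.

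\smallskip

The idea is as follows. Let $w$ be equal to $\varphi$ on $X$ and to $g$ elsewhere. This function is in general not upper semicontinuous, but it is locally a supremum of $\omega$-psh functions. Indeed, if $X$ is given locally by $F=0$, one can take a local extension of $\varphi$ together with the functions $g+s\log\|F\|$, $s>0$. We show in Lemma \ref{L:env} that any such local supremum which lies below a lower semicontinuous obstacle also lies below the envelope of the \emph{global continuous} $\omega$-psh functions under that obstacle. This one inequality takes the place of regularization, extension and patching.

Several ingredients come from earlier work. The extension is obtained as a decreasing limit of global approximants, as in \cite{CGZ13,CGZ22}. Adding a small logarithmic pole to the previous approximant is the device of \cite[Lemma 4.1]{NPSWZa}. The proof of Lemma \ref{L:env} is an instance of the bump construction in Perron's method (see \cite{Ish87} and \cite[Section 4]{CIL92}), with gluing by maxima as in \cite{R68}. A similar localization at an extremal point, followed by local smoothing, occurs in Ko\l odziej's proof of the continuity of Monge--Amp\`ere potentials \cite{Ko98}, and envelopes were used to produce continuous approximants in \cite{EGZ15}.

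\medskip

Section \ref{S:proof} contains the whole proof of Theorem \ref{T:main}. Section \ref{S:further} records two refinements that come from the same argument.

\section{Proof of Theorem \ref{T:main}}\label{S:proof}

Continuous functions are understood to be real valued. We use two forms of Dini's argument on a compact set $K$.

\begin{itemize}
\item[(D1)] If continuous functions $v_k$ decrease to $v$, and $v<\beta$ on $K$ with $\beta$ lower semicontinuous, then $v_k<\beta$ on $K$ for all large $k$.
\item[(D2)] If a nonempty family $\cF$ of continuous functions is stable under finite maxima, and $\alpha<\sup\cF$ on $K$ with $\alpha$ upper semicontinuous, then $\alpha<\psi$ on $K$ for some $\psi\in\cF$.
\end{itemize}
Both follow by extracting a finite subcover from the open sets $\{v_k<\beta\}$, respectively $\{\alpha<\psi\}$.

\smallskip

Say that $w:V\to[-\infty,+\infty)$ is \emph{locally a supremum of $\omega$-psh functions} if each point of $V$ has a neighborhood $U$ on which $w$ is the pointwise supremum of a family of $\omega$-psh functions defined on $U$. No upper semicontinuous regularization is taken, here or below.

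\begin{Lemma}\label{L:env}
Let $h:V\to\R$ be bounded and lower semicontinuous. Let $\cF_h$ be the family of continuous $\omega$-psh functions $\psi$ on $V$ with $\psi<h$, and put $u=\sup\cF_h$. If $w$ is locally a supremum of $\omega$-psh functions and $w\leq h$, then $w\leq u$.
\end{Lemma}

\begin{proof}
Adding a constant to $h$ and $w$, we may assume that $h\geq0$. The family $\cF_h$ is stable under finite maxima and contains the negative constants. The function $u$ is lower semicontinuous, and $0\leq u\leq h$. It suffices to prove that $tw\leq u$ for each $t\in(0,1)$. Suppose on the contrary that
\[c:=\sup_V\,(tw-u)>0.\]
Since $tw\leq h$, the number $c$ is finite. By compactness there is a convergent sequence $x_i\to p$ with $(tw-u)(x_i)\to c$.

Choose a coordinate ball $B=\{\|z\|<1\}$ centered at $p$ such that, on a slightly larger ball, $\omega=dd^c\rho$ and $w$ is a supremum of $\omega$-psh functions. Fix $\varepsilon\in(0,c)$ so small that
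\[\chi:=\varepsilon\,(1-2\|z\|^2)\]
satisfies $dd^c\chi\geq-(1-t)\omega$ near $\overline B$. As $\chi(p)>0$, we have $tw-c+\chi>u$ at some point $x=x_i\in B$. This inequality at $x$ persists when $w$ is replaced by a suitable member $w_0\leq w$ of the local family. The function $v:=tw_0-c+\chi$ is then $\omega$-psh near $\overline B$, and
\begin{equation}\label{e:bump}
v(x)>u(x),\qquad v<h\ \text{ on }\overline B,\qquad v<u\ \text{ on }\partial B.
\end{equation}
The second inequality holds because $tw\leq h$ and $\chi<c$. The third holds because $tw-c\leq u$, and $\chi<0$ on $\partial B$.

Convolving $v+\rho$ with the standard radial kernels and subtracting $\rho$, we get smooth $\omega$-psh functions $v_k$ which decrease to $v$ near $\overline B$. By (D1) we can fix $k$ so that $v_k$ also satisfies \eqref{e:bump}. By (D2) there is then $\psi\in\cF_h$ with $v_k<\psi$ on $\partial B$. The function
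\[\psi'=\begin{cases}\max\{\psi,v_k\}&\text{on }B,\\ \psi&\text{on }V\setminus B\end{cases}\]
equals $\psi$ near $\partial B$, so it is continuous and $\omega$-psh on $V$. Since $\psi'<h$, it belongs to $\cF_h$. But $\psi'(x)\geq v_k(x)>u(x)$, which contradicts the definition of $u$.
\end{proof}

\smallskip

\begin{proof}[Proof of Theorem \ref{T:main}]
As $\varphi$ is upper semicontinuous, there are continuous functions $f_j>\varphi$ on $X$, $j\geq1$, which converge pointwise to $\varphi$. Starting from $\psi_0=g$, we will find continuous $\omega$-psh functions $\psi_j$ on $V$ with
\begin{equation}\label{e:ind}
\psi_j<\psi_{j-1}\ \text{ on }V,\qquad \varphi<\psi_j<f_j\ \text{ on }X.
\end{equation}
Their decreasing limit $\psi$ is $\omega$-psh, is smaller than $g$, and equals $\varphi$ on $X$. In particular $\psi\not\equiv-\infty$, so this will prove the theorem.

Suppose that $\psi_{j-1}$ has been found. Since $X$ is compact and $\varphi$ is upper semicontinuous, there is $\delta>0$ with $\varphi+\delta<\min\{f_j,\psi_{j-1}\}$ on $X$. Put
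\[
w=\begin{cases}\varphi+\delta&\text{on }X,\\ \psi_{j-1}&\text{on }V\setminus X,\end{cases}
\qquad\qquad
h=\begin{cases}\min\{f_j,\psi_{j-1}\}&\text{on }X,\\ \psi_{j-1}&\text{on }V\setminus X.\end{cases}
\]
Then $w\leq h$. The function $h$ is bounded, and it is lower semicontinuous because $X$ is closed.

We claim that $w$ is locally a supremum of $\omega$-psh functions. This is clear on $V\setminus X$. A point of $X$ has a neighborhood $U$ on which $\varphi$ has an $\omega$-psh extension $\widetilde\varphi$ and $X$ is the zero set of a holomorphic map $F:U\to\C^N$. After shrinking $U$ we have $\|F\|<1$ and, by upper semicontinuity, $\widetilde\varphi+\delta<\psi_{j-1}$ on $U$. Then
\begin{equation}\label{e:sup}
w=\max\Big\{\widetilde\varphi+\delta,\ \sup_{s>0}\big(\psi_{j-1}+s\log\|F\|\big)\Big\}\quad\text{on }U,
\end{equation}
because the inner supremum equals $-\infty$ on $X\cap U$ and $\psi_{j-1}$ on $U\setminus X$. This proves the claim.

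Lemma \ref{L:env} now gives $\sup\cF_h\geq w>\varphi$ on $X$. By (D2), some $\psi_j\in\cF_h$ satisfies $\psi_j>\varphi$ on $X$. The other inequalities in \eqref{e:ind} follow from $\psi_j<h$.
\end{proof}

\section{Two refinements}\label{S:further}

\subsection{Lower bounds for the extension}\label{SS:lower}

The inequality $\sup\cF_h\geq w$ was used above only on $X$. Using it on all of $V$ bounds the extension from below.

\begin{Proposition}\label{P:lower}
In the setting of Theorem \ref{T:main}, let $K\subset V$ be compact and let $m\in\R$ satisfy $m<g$ on $K$ and $m\leq\varphi$ on $K\cap X$. Then $\psi$ can be chosen so that, in addition, $\psi\geq m$ on $K$ and $\psi$ is finite and continuous on $V\setminus X$.
\end{Proposition}

\begin{proof}
Let $K_j$ be the set of points of $V$ at distance at least $1/j$ from $X$. We add to \eqref{e:ind} the requirements
\[\psi_j>m\ \text{ on }K,\qquad \psi_j>\psi_{j-1}-2^{-j}\ \text{ on }K_j.\]
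At step $j$ we know that $\psi_{j-1}>m$ on $K$, so $w>m$ on $K$. Also $w=\psi_{j-1}$ on $K_j$. Since $\sup\cF_h\geq w$, we may apply (D2) on each of $X$, $K$ and $K_j$, and take for $\psi_j$ the maximum of the three resulting functions. Then $\psi\geq m$ on $K$, and $\psi_j\to\psi$ locally uniformly on $V\setminus X$.
\end{proof}

In particular, if $\varphi$ is bounded below near a point $p\in X$, it has an extension which is bounded below near $p$ in $V$. Thus every K\"ahler class has the \emph{bounded extension property} of \cite[Definition 3.4]{CGZ22}. Conversely, on a projective manifold of dimension at least two, a nonzero pseudo-effective class with this property is K\"ahler, by \cite[Proposition 3.5]{CGZ22}, which builds on work of Matsumura \cite{Mat13}. In our proof the strict positivity of $\omega$ enters through the choice of $\chi$.

\subsection{Hermitian forms and pluripolar sets}\label{SS:herm}

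Now let $\omega$ be any Hermitian form on $V$. A function is then called $\omega$-psh if, locally, it is either identically $-\infty$ or a sum $v$ of a psh function and a smooth function with $\omega+dd^cv\geq0$. This class is still stable under finite maxima and decreasing limits. A closed set $X\subset V$ is \emph{locally complete pluripolar} if it is locally of the form $\{\sigma=-\infty\}$ with $\sigma$ psh. We define $PSH(X,\omega|_X)$ by the existence of local extensions, as before.

\begin{Proposition}\label{P:herm}
Theorem \ref{T:main} and Proposition \ref{P:lower} remain true when $\omega$ is Hermitian and $X$ is closed and locally complete pluripolar.
\end{Proposition}

\begin{proof}
The analyticity of $X$ was used only in \eqref{e:sup}. There we replace $\log\|F\|$ by $\sigma$, shrinking $U$ so that $\sigma<0$.

The equation $\omega=dd^c\rho$ was used only to smooth $v$ in Lemma \ref{L:env}. Take instead a quadratic function $\rho$ with $dd^c\rho=\frac{1+t}{2}\,\omega$ at $p$. Choose $B$ so small that $t\omega<dd^c\rho<\omega$ near $\overline B$, and then $\varepsilon\in(0,c)$ so small that $dd^c(\rho+\chi)\geq t\omega$ near $\overline B$. Then $v+\rho$ is psh. The functions $v_k$ obtained by convolving it and subtracting $\rho$ decrease to $v$ and satisfy $dd^cv_k\geq-dd^c\rho\geq-\omega$. The rest of the argument is unchanged.
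\end{proof}

\end{document}
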